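# STRONGLY EQUIVALENT NONISOMORPHIC MODELS OF UNSUPERSTABLE THEORIES IN SUCCESSOR CARDINALS

Claude

*Autonomous unpublished manuscript*

## Abstract

An unsuperstable theory $T$ has $2^\lambda$ strongly equivalent nonisomorphic models in every successor cardinal $\lambda=\lambda^\omega>|T|$. Under GCH, the lengths of the Ehrenfeucht–Fraïssé games we reach are optimal for pseudo-elementary classes. This improves the main theorem of [HS2].

## 1. Introduction

Hyttinen and Tuuri [HT] asked how long $\exists$ can survive in an Ehrenfeucht–Fraïssé game between nonisomorphic models of a given theory. They obtained maximal results for unstable theories when $\lambda^{<\lambda}=\lambda$. For unsuperstable theories, Shelah [Sh2] reached length $\omega$. Hyttinen and Shelah then treated trees in [HS1] and arbitrary unsuperstable theories in [HS2]. They showed that if $\lambda=\mu^+$, $\kappa<\mu$ are regular, $\mu^\kappa=\mu$ and $\kappa(T)>\kappa$, then $T$ has nonisomorphic models $\mathcal A\equiv^\lambda_{\mu\times\kappa}\mathcal B$ of power $\lambda$. To our knowledge this is still the best result covering all unsuperstable theories. The later constructions in [Sh4] and [Sh5] either assume more about the theory or do not prescribe it.

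Our main result (Conclusion 4.8) is as follows. Let $\lambda=\mu^+$, where $\mu$ is any infinite cardinal, and let $\kappa$ be regular with
$$\mu^{<\kappa}=\mu\quad\text{and}\quad\lambda^\kappa=\lambda .$$
Let $T$ be complete, $\kappa(T)>\kappa$, $T\subseteq T_1$ and $|T_1|<\lambda$. Then $T$ has $2^\lambda$ models of power $\lambda$ which are reducts of models of $T_1$, are pairwise $\equiv^\lambda_\alpha$-equivalent, and are pairwise not elementarily embeddable, in each of these cases:

(a) $\mu$ is regular and $\alpha=\mu\times\kappa$;

(b) $\kappa=cf(\mu)<\mu$ and $\alpha=\mu$;

(c) $\kappa<cf(\mu)<\mu$ and $\alpha<\mu$;

(d) $\lambda^{<\mu}=\lambda$, $\lambda\notin I[\lambda]$ and $\alpha<\lambda$. Here one family works for all $\alpha<\lambda$.

For $\kappa=\omega$ the standing assumptions say only that $T$ is unsuperstable and $\lambda^\omega=\lambda>|T_1|$.

Case (a) weakens the cardinal assumptions of [HS2] and strengthens its conclusion. It allows $\mu^\kappa=\lambda$ and $\kappa=\mu$, which [HS1] allowed only for trees. For instance, under CH every countable unsuperstable theory has $2^{\aleph_1}$ such models of power $\aleph_1$ with $\alpha=\omega\times\omega$. Cases (b) and (c) cover successors of singular cardinals. Case (d) goes past the upper bound $\mu\times\omega+2$ of [HS2, Theorem 1.1], and so shows that the hypothesis $\lambda\in I[\lambda]$ is needed there. It applies, for example, to $\aleph_2$ under PFA.

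In Chapter 5 we show that the result is sharp for $\kappa=\omega$. If $\lambda\in I[\lambda]$, none of the lengths in (a)–(c) can be increased. The cardinal arithmetic cannot be dropped either:

**1.1 Theorem.** *For each $n<\omega$ the following are equivalent.*

*(i) $2^\omega\le\aleph_{n+1}$.*

*(ii) Whenever $T\subseteq T_1$ are countable and $T$ is complete and unsuperstable, $T$ has nonisomorphic models $\mathcal A\equiv^{\aleph_{n+1}}_{\omega_n\times\omega}\mathcal B$ of power $\aleph_{n+1}$ which are reducts of models of $T_1$.*

The theorem of [HS2] is stated for $|T|\le\lambda$, but its proof (Chapter 3 there) assumes $|T|<\lambda$. We do not treat $|T|=\lambda$ either, and Theorem 5.5 shows that our result is false for $|T_1|=\lambda$. We leave open whether $\lambda^\omega=\lambda$ is needed when $T_1=T$.

From [HS1] and [HS2] we take the idea of letting $\exists$ press down ordinals of large cofinality, the linear order which permits this, and the use of intermediate levels on which nothing moves. The club guessing and the form of the nonembedding argument go back to Shelah (see [Sh3]). The new ingredients are the sparse families of Chapter 3, which replace club guessing where it is unavailable, and the shadows of Chapter 4, which replace the closure under the relation $R$ of [HS2].

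## 2. Basic definitions

Throughout, $\mu$ is an infinite cardinal, $\lambda=\mu^+$, and $\kappa<\lambda$ is an infinite regular cardinal. We write $S^\lambda_\theta=\{\delta<\lambda\mid cf(\delta)=\theta\}$. For linear orders, $\rho\times\theta$ is obtained by replacing each point of $\theta$ by a copy of $\rho$. Theories are consistent, and $\kappa(T)=\infty$ for unstable $T$. The class of reducts of models of $T_1$ to the vocabulary of $T$ is denoted by $PC(T_1,T)$.

**2.1 Definition.** The game $G^\lambda_\alpha(\mathcal A,\mathcal B)$ has rounds $t<\alpha$. In each round $\forall$ picks fewer than $\lambda$ elements from one of the models, and $\exists$ gives them partners in the other. She wins if the pairs formed always constitute a partial isomorphism. If she has a winning strategy, we write $\mathcal A\equiv^\lambda_\alpha\mathcal B$.

Strategies can be composed, so $\equiv^\lambda_\alpha$ is an equivalence relation.

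**2.2 Definition.** An *index tree* is a set $I\subseteq L^{\le\kappa}$ closed under initial segments, where $L$ is a linear order. It carries the initial segment relation, the lexicographic order $\ll$, the longest common initial segment $\rho\wedge\xi$, and a predicate for each level. By $rel(\rho,\xi)$ we mean the lengths of $\rho$, $\xi$ and $\rho\wedge\xi$, together with the truth value of $\rho\ll\xi$.

The atomic type of a finite tuple in an index tree is determined by the values of $rel$ on its pairs.

**2.3 Theorem.** ([Sh1, Chapter VII]; see [HS2, Theorem 2.7].) *Let $T$ be complete, $\kappa(T)>\kappa$ and $T\subseteq T_1$. There are a vocabulary $\tau_1$ of power at most $|T_1|+\kappa$, formulas $\phi_i$ $(i<\kappa)$ in the vocabulary of $T$, and for each index tree $I$ a $\tau_1$-model $EM^1(I)$ of $T_1$, generated by finite tuples $a_\nu$ $(\nu\in I)$, such that:*

*(i) if $\bar\nu$ in $I$ and $\bar\rho$ in $J$ have the same atomic type, then $a_{\bar\nu}$ and $a_{\bar\rho}$ have the same complete type;*

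*(ii) if $\eta\in I$ has length $\kappa$ and $\nu\in I$ is an immediate successor of $\eta\restriction i$, then $\phi_i(a_\eta,a_\nu)$ holds iff $\nu=\eta\restriction(i+1)$.*

The reduct of $EM^1(I)$ to the vocabulary of $T$ is denoted by $EM(I)$.

The next lemma is [HS2, Corollary 2.11], which is based on [Hu]. We recall the proof to make clear that $\mu$ may be singular.

**2.4 Lemma.** *There is a linear order $Q$ of power $\mu$ such that $Q\times(\beta+1)\cong Q$ for all $\beta<\lambda$.*

**Proof.** Let $\gamma=\mu\times\omega$, and let $Q$ be $\gamma^{<\omega}$ with the Kleene–Brouwer order. Let $\beta<\gamma$. The sequences with a given first entry form a copy of $Q$. So do the sequences which are empty or have first entry $\ge\beta$. Hence $Q\cong Q\times(\beta+1)$.

For larger $\beta$ use induction. The successor step follows from $Q+Q\cong Q$. A limit $\beta$ can be cut into $cf(\beta)$ intervals of successor order type, so $Q\times(\beta+1)\cong Q\times(cf(\beta)+1)\cong Q$. $\square$

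From now on $L=Q\times\lambda$. The *height* of $x=(q,\beta)$ is $ht(x)=\beta$, and $L(\beta)=\{x\in L\mid ht(x)<\beta\}$. We fix $q_0\in Q$ and write $\beta^*=(q_0,\beta)$.

**2.5 Corollary.** *If $\beta\le\gamma<\lambda$, then $L(\gamma+2)-L(\beta)$ has an automorphism which sends all its elements of height $\le\gamma$ to height $\beta$.*

**Proof.** Cut this order after height $\gamma$, or after height $\beta$. By Lemma 2.4, both cuts present it as $Q+Q$. $\square$

We use one of the usual equivalent definitions of Shelah's approachability property.

**2.6 Definition.** Let $(x_\gamma)_{\gamma<\lambda}$ be a sequence of bounded subsets of $\lambda$. A limit ordinal $\delta<\lambda$ is *approachable* if there is a cofinal $x\subseteq\delta$ of order type $cf(\delta)$ such that $x\cap\beta\in\{x_\gamma\mid\gamma<\delta\}$ for all $\beta<\delta$. We write $\lambda\in I[\lambda]$ if, for some such sequence, all members of some cub set are approachable.

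## 3. On sparse families of ladders

In this chapter and the next we assume $\mu^{<\kappa}=\mu$ and $\lambda^\kappa=\lambda$. In particular $\kappa\le cf(\mu)$. Our aim here is a family of sequences which guesses cub sets and whose members interfere little with each other.

**3.1 Definition.** A *ladder* is a strictly increasing sequence $e=(e_i)_{i<\kappa}$ of ordinals below $\lambda$. A set $X$ of ladders is *sparse* if the following holds. Let $e\in X$, let $e^1,\dots,e^n\in X-\{e\}$ have the same supremum as $e$, and let $m<\omega$. Then for arbitrarily large $k<\kappa$, the interval $[e_k,e_{k+m}]$ contains no term of any $e^l$.

We begin with a variant of Shelah's club guessing argument.

**3.2 Lemma.** *Let $\theta<\lambda$ be an infinite regular cardinal, $\theta\ne cf(\mu)$, and let $S\subseteq\lambda$ and $D\subseteq S^\lambda_\theta$ be stationary. There are $D'\subseteq D$ and sets $c_\delta\subseteq S\cap\delta$ $(\delta\in D')$, cofinal in $\delta$ and of order type $\theta$, such that every cub set includes $c_\delta$ for unboundedly many $\delta$.*

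**Proof.** Write each $\delta\in D$ as an increasing union of sets $U^\delta_\varepsilon$, $\varepsilon<cf(\mu)$, of power $<\mu$. Since $\theta\neq cf(\mu)$, every cofinal subset of $\delta$ meets some $U^\delta_\varepsilon$ cofinally.

We claim that there are a cub $E$ and an $\varepsilon$ with the following property: for every cub $C$ there is $\delta\in D$ such that $U^\delta_\varepsilon\cap E\cap S$ is cofinal in $\delta$ and included in $C$.

Otherwise, choose a counterexample $C(E,\varepsilon)$ for each pair. Define cub sets $E_\zeta$, $\zeta\le\mu$, by $E_0=\lambda$ and
$$E_{\zeta+1}=E_\zeta\cap\bigcap_{\varepsilon<cf(\mu)}C(E_\zeta,\varepsilon),$$
taking intersections at limits. Pick $\delta\in D$ in which $E_\mu\cap S$ is cofinal, and then $\varepsilon$ such that $U^\delta_\varepsilon\cap E_\mu\cap S$ is cofinal in $\delta$. For each $\zeta<\mu$ the set $U^\delta_\varepsilon\cap E_\zeta\cap S$ is cofinal in $\delta$, so it is not included in $E_{\zeta+1}$. This gives $\mu$ distinct elements of $U^\delta_\varepsilon$, a contradiction.

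Now let $c_\delta$ be a cofinal subset of $U^\delta_\varepsilon\cap E\cap S$ of type $\theta$, whenever that set is cofinal in $\delta$. To get unboundedly many $\delta$, apply the claim to the final segments of $C$. $\square$

**3.3 Lemma.** *Let $(S_b)_{b<\kappa}$ be a weakly decreasing sequence of stationary subsets of $\lambda$, which is constant if $\kappa<cf(\mu)$. Let $D\subseteq S^\lambda_\kappa$ be stationary. There is a sparse set $X$ of ladders such that:*

*(i) each $e\in X$ has its supremum in $D$ and its terms in $S_0$, and for each $b<\kappa$ we have $e_i\in S_b$ for all sufficiently large $i$;*

*(ii) every cub set contains all the terms of some $e\in X$.*

**Proof.** If $\kappa<cf(\mu)$, use Lemma 3.2 with $\theta=\kappa$. Distinct ladders then have distinct suprema, so $X$ is sparse.

Assume $\kappa=cf(\mu)$, and let $(\varepsilon_b)_{b<\kappa}$ be increasing and cofinal in $\mu$. For $\delta\in D$ fix an increasing continuous sequence $(\gamma_j)_{j<\kappa}$ cofinal in $\delta$, and put $K_j=[\gamma_j,\gamma_{j+1})$. Call $R\subseteq\delta$ *rich* if for every $b<\kappa$ there are arbitrarily large $j$ such that $R\cap S_b\cap K_j$ is infinite and of power $>|\varepsilon_b|$.

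*Step 1. There are families $\mathcal R_\delta$ $(\delta\in D)$, each consisting of at most $\lambda$ rich subsets of $\delta$, such that every cub $C$ includes a member of some $\mathcal R_\delta$.*

Suppose first that $\kappa=\mu$. Then $2^\mu=\lambda$, and we let $\mathcal R_\delta$ consist of all rich subsets of $\delta$. Given $C$, take $\delta\in D$ such that $C\cap S_b\cap[\beta,\delta)$ has order type $>\mu$ for all $b<\kappa$ and $\beta<\delta$. A sum of $\mu$ ordinals below the regular cardinal $\mu$ is at most $\mu$. So for each $b$, the set $C\cap S_b\cap K_j$ has power $\mu$ for arbitrarily large $j$. Thus $C\cap\delta$ is rich.

Suppose next that $\kappa<\mu$. Let $\theta_b=(\kappa+|\varepsilon_b|)^+<\mu$, and let the sets $c^b_\beta$ be given by Lemma 3.2 for $\theta_b$, $S_b$ and $S^\lambda_{\theta_b}$. Let $\mathcal R_\delta$ consist of those rich sets which are unions of at most $\kappa$ sets $c^b_\beta$ with $b<\kappa$ and $\beta<\delta$. Then $|\mathcal R_\delta|\le\mu^\kappa\le\lambda$.

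Given $C$, take $\delta\in D$ which for every $b$ is a limit of ordinals $\beta$ with $c^b_\beta\subseteq C$. For each $b$ choose $\kappa$ such ordinals cofinal in $\delta$, and let $R$ be the union of all the corresponding sets. As $cf(\beta)=\theta_b>\kappa$, a final segment of $c^b_\beta$ lies in a single $K_j$ whenever $\gamma_0<\beta<\delta$. So $R$ is rich.

*Step 2. Construction of the ladders.*

Fix $\delta$, and enumerate $\mathcal R_\delta$ as $(R^\sigma)_{\sigma<\sigma^*}$ with $\sigma^*\le\lambda$. We choose a ladder $e^\sigma$ inside $R^\sigma$ by induction on $\sigma$, so that it meets each $K_j$ in a finite set.

Fix an injection $z:\sigma\to\mu$. By induction on $b<\kappa$ choose strictly increasing $j_b<\kappa$ and finite *blocks* $B_b\subseteq R^\sigma\cap S_b\cap K_{j_b}$ such that:

(1) $|B_b|=n+1$, where $b=b'+n$, $n<\omega$, and $b'$ is zero or a limit;

(2) the convex hull of $B_b$ contains no term of any $e^{\sigma'}$ with $\sigma'<\sigma$ and $z(\sigma')<\varepsilon_b$.

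To do this, take $j_b$ so that $R^\sigma\cap S_b\cap K_{j_b}$ has infinite power $\theta>|\varepsilon_b|$. This set has $\theta$ subsets of size $n+1$ with pairwise disjoint convex hulls, while (2) forbids fewer than $\theta$ points of $K_{j_b}$.

Let $e^\sigma$ enumerate $\bigcup_bB_b$, and let $X$ consist of all these ladders for all $\delta\in D$. Then (i) holds, and (ii) follows from Step 1.

*Step 3. $X$ is sparse.*

Let $e,e^1,\dots,e^n$ and $m$ be as in Definition 3.1. By (2), for all sufficiently large $j$ and each $l$, either the convex hull of $e\cap K_j$ misses $e^l$, or the convex hull of $e^l\cap K_j$ misses $e$. By (1), for arbitrarily large $j$ the set $e\cap K_j$ includes $n+1$ disjoint runs of $m+1$ consecutive terms. Each $e^l$ meets the convex hull of at most one of these runs. So one run is as required. $\square$

## 4. On nonstructure in successor cardinals

We now construct the models. First we find stationary sets which $\exists$ can stay away from.

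**4.1 Definition.** A sequence $(S_b)_{b<\kappa}$ is *$\alpha$-avoidable* if there is $F:\lambda^{<\lambda}\to\lambda$ with the following property. Let $t<\alpha$, and let $(\beta_s)_{s\le t}$ be strictly increasing and continuous in $\lambda$. Suppose that $\beta_0=0$ and that each $\beta_{s+1}$ is a successor ordinal above $F((\beta_r)_{r\le s})$. Then for some $b<\kappa$, fewer than $\kappa$ of the $\beta_s$ belong to $S_b$.

**4.2 Lemma.** *In each of the cases (a)–(d) of the introduction, there is an $\alpha$-avoidable sequence $(S_b)_{b<\kappa}$ satisfying the assumptions of Lemma 3.3, such that all members of $S_0$ are additively indecomposable and have cofinality $\ge\kappa$. In case (d) the sequence does not depend on $\alpha$.*

**Proof.** The indecomposable ordinals form a cub set, so we may ignore that requirement. In Definition 4.1, $\beta_s$ is a limit only if $s$ is, and then $cf(\beta_s)=cf(s)$. In the first three cases any $F$ will do.

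(a) Let $S_b=S^\lambda_\mu$. If $t<\mu\times\kappa$, then fewer than $\kappa$ ordinals $s\le t$ have cofinality $\mu$.

(b) Let $(\varepsilon_b)_{b<\kappa}$ be increasing and cofinal in $\mu$, and let $S_b=\{\delta<\lambda\mid cf(\delta)>\kappa+|\varepsilon_b|\}$. If $t\le\varepsilon_b$, then no $\beta_s$ is in $S_b$.

(c) Let $S_b=\{\delta<\lambda\mid cf(\delta)>\kappa+|\alpha|\}$.

(d) Here we use the known connection between $I[\lambda]$ and cub games (cf. [HHR]). Let $(x_\gamma)_{\gamma<\lambda}$ enumerate $[\lambda]^{<\mu}$. The nonapproachable limit ordinals form a stationary set. Since $\mu^{<\kappa}=\mu$, for cub many $\delta$ every bounded subset of $\delta$ of power $<\kappa$ has an index below $\delta$. Such a limit $\delta$ is approachable if $cf(\delta)<\kappa$. So the set $S$ of nonapproachable ordinals of cofinality $\ge\kappa$ is stationary. Let $S_b=S$.

Given $\alpha<\lambda$, choose for each limit $t<\alpha$ a cofinal $y_t\subseteq t$ of order type $cf(t)$. Let $F((\beta_r)_{r\le s})$ exceed an index of $\{\beta_r\mid r\in y_t\cap s\}$ for every limit $t$ with $s<t<\alpha$. There are at most $\mu$ such sets, and each has power $<\mu$. For limit $t$, the set $\{\beta_r\mid r\in y_t\}$ then shows that $\beta_t$ is approachable. So no $\beta_s$ is in $S$. $\square$

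Fix $\alpha$ and such a sequence. Choose pairwise disjoint stationary sets $D_\zeta\subseteq S^\lambda_\kappa$, $\zeta<\lambda$, and let $X_\zeta$ be given by Lemma 3.3 for $D_\zeta$. Then $X=\bigcup_\zeta X_\zeta$ is sparse. If $e\in X_\zeta$, we call $\zeta$ the *colour* of $e$. Limit ordinals count as even.

**4.3 Definition.** Let $e\in X$ have colour $\zeta$.

(i) Define $\eta_e\in L^\kappa$ by
$$\eta_e(0)=\zeta^*,\qquad \eta_e(i)=e_i^*\ \ (i\text{ odd or limit}),\qquad \eta_e(i+1)=(e_{i+1}+e_i)^*\ \ (i\text{ odd}).$$

(ii) A sequence $\xi\in L^\kappa$ is a *shadow* of $e$ if $\xi(i)=\eta_e(i)$ for all even $i$, and $ht(\xi(i))<e_i$ for all sufficiently large odd $i$.

(iii) For $A\subseteq\lambda$, the index tree $I_A$ consists of $L^{<\kappa}$, all shadows of all members of $X$, and those $\eta_e$ for which the colour of $e$ is in $A$.

Since $\lambda^\kappa=\lambda$, we have $|I_A|=\lambda$. Indecomposability has two consequences which we shall use. For odd $i$, the value $\eta_e(i+1)$ determines $e_i$, by the Cantor normal form. For $i>0$, the height of $\eta_e(i)$ is at least $e_i$, and is below every indecomposable ordinal greater than $e_i$.

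Fix $A\subseteq\lambda$. Let $Z$ be the set of proper initial segments of those $\eta_e$ for which $e$ has colour in $A$. For an automorphism $p$ of $L(\beta)$, define $f_p$ on $L(\beta)^{\le\kappa}$ by
$$f_p(\nu)(i)=\begin{cases}p(\nu(i))&\text{if $i$ is odd and }\nu\restriction i\in Z,\\ \nu(i)&\text{otherwise.}\end{cases}$$
On the immediate successors of any node, $f_p$ acts through an automorphism of $L(\beta)$. Hence $f_p$ is an automorphism of the index tree $L(\beta)^{\le\kappa}$. Clearly $p\subseteq p'$ implies $f_p\subseteq f_{p'}$.

**4.4 Lemma.** *Assume that for every $e\in X$ with $\sup e\le\beta$ we have $ht(p(e_i^*))<e_i$ for all sufficiently large $i$. Then for all $\nu\in L(\beta)^{\le\kappa}$,*
$$\nu\in I_A\iff f_p(\nu)\in I_\emptyset .$$

**Proof.** We may assume that $\nu$ has length $\kappa$. The sequences $\nu$ and $f_p(\nu)$ agree at the even places. If they agree there with no $\eta_e$, both sides are false. So assume that they agree there with $\eta_e$.

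Suppose $\nu\restriction i\notin Z$ for some $i<\kappa$. Then $\nu\in I_A$ iff $\nu$ is a shadow. Also $f_p(\nu)$ agrees with $\nu$ from $i$ on, so $\nu$ is a shadow iff $f_p(\nu)$ is.

Suppose $\nu\restriction i\in Z$ for all $i<\kappa$. The value $\nu(0)$ shows that $e$ has colour in $A$. For odd $i$ there is $e'\in X$ with $\nu\restriction(i+2)=\eta_{e'}\restriction(i+2)$. From $\eta_{e'}(i+1)=\eta_e(i+1)$ we get $e'_i=e_i$, and so $\nu(i)=e_i^*$. Thus $\nu=\eta_e\in I_A$. By the assumption on $p$, $f_p(\nu)$ is a shadow of $e$. $\square$

**4.5 Theorem.** $I_A\equiv^\lambda_\alpha I_\emptyset$.

**Proof.** Let $F$ witness avoidability. Before round $t$, $\exists$ has built a sequence $(\beta_s)_{s\le t}$ as in Definition 4.1, and an increasing sequence of automorphisms $p_s$ of $L(\beta_s)$. At limits she takes unions.

When $\forall$ has moved, she picks $\gamma<\lambda$ above $\beta_t$, above $F((\beta_s)_{s\le t})$, and above all heights occurring in his move. She sets $\beta_{t+1}=\gamma+2$, extends $p_t$ to $p_{t+1}$ by the automorphism of Corollary 2.5, and answers according to $f_{p_{t+1}}$.

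It suffices to check that Lemma 4.4 applies to $p_{t+1}$. Let $e\in X$ and $\sup e\le\beta_{t+1}$. By avoidability and Lemma 3.3(i), for all sufficiently large $i$ the ordinal $e_i$ is not among the $\beta_s$, $s\le t$. Then $\beta_s<e_i<\beta_{s+1}$ for some $s\le t$. Since $e_i$ is a limit ordinal, $p_{s+1}$ sends $e_i^*$ to height $\beta_s<e_i$. $\square$

Let now $T$ be complete, $\kappa(T)>\kappa$, $T\subseteq T_1$ and $|T_1|\le\mu$. We apply Theorem 2.3, and note that $|\tau_1|\le\mu$.

**4.6 Corollary.** *For all $A,B\subseteq\lambda$, the models $EM(I_A)$ and $EM(I_B)$ have power $\lambda$, and $EM(I_A)\equiv^\lambda_\alpha EM(I_B)$.*

**Proof.** By Theorem 2.3 the tuples $a_\nu$ with $\nu$ of length 1 are distinct, so the power is $\lambda$. Fewer than $\lambda$ elements are generated by fewer than $\lambda$ tuples $a_\nu$. By Theorem 2.3(i), the maps used in Theorem 4.5 induce an increasing sequence of isomorphisms between generated submodels. So both models are equivalent to $EM(I_\emptyset)$. $\square$

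**4.7 Lemma.** *If $A\not\subseteq B$, then $EM(I_A)$ is not elementarily embeddable into $EM(I_B)$.*

**Proof.** Suppose $g$ is such an embedding, and let $\zeta\in A-B$. For $\nu\in I_A$ write
$$g(a_\nu)=w_\nu(a_{\bar\rho_\nu}),$$
where $w_\nu$ is a finite tuple of $\tau_1$-terms and $\bar\rho_\nu$ is a finite tuple from $I_B$.

Let $\chi$ be a large regular cardinal, and let $(N_\beta)_{\beta<\lambda}$ be an increasing continuous chain of elementary submodels of $H(\chi)$ of power $\mu$, with $\beta\subseteq N_\beta$. We require that $\mu+1\subseteq N_0$, and that $Q$, $L$, $\tau_1$ and the map $\nu\mapsto(w_\nu,\bar\rho_\nu)$ belong to $N_0$. Then all elements of $Q$ and all $\tau_1$-terms are in $N_0$. By Lemma 3.3(ii), choose $e\in X_\zeta$ such that $e_0>\zeta$ and $N_{e_i}\cap\lambda=e_i$ for all $i$. Since $cf(e_i)\ge\kappa$ and $\mu^{<\kappa}=\mu$, we have
$$L(e_i)^{<\kappa}\ \subseteq\ N_{e_i}\cap L^{\le\kappa}\ \subseteq\ L(e_i)^{\le\kappa}.\tag{1}$$

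Put $\eta=\eta_e\in I_A$ and $\bar\xi=\bar\rho_\eta$. For an entry $\xi$ of $\bar\xi$ and odd $i$, let $j(\xi,i)$ be the least $j$ with $ht(\xi(j))\ge e_i$, if there is one. We say that $\xi$ *blocks* $i$ if $j(\xi,i)$ exists and $ht(\xi(j(\xi,i)))<e_{i+1}$.

*Claim 1. Arbitrarily large odd $i<\kappa$ are blocked by no entry of $\bar\xi$.*

The map $i\mapsto j(\xi,i)$ is one-one on the ordinals blocked by $\xi$. So for each $j_0<\kappa$, only boundedly many blocked $i$ have $j(\xi,i)<j_0$. In particular, an entry of length $<\kappa$ blocks only boundedly many $i$.

Let $\xi$ have length $\kappa$. Then $\xi$ is a shadow of some $e'\in X$, or $\xi=\eta_{e'}$ for some $e'$ with colour in $B$. Choose $j_0>0$ so that for all $j\ge j_0$ we have $ht(\xi(j))\le ht(\eta_{e'}(j))$, with strict inequality at odd $j$ in the case of a shadow. We need only consider those $i$ for which $j(\xi,i)\ge j_0$. There are four cases.

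(i) $\sup e'<\sup e$. Then no such $i$ has $e_i\ge\sup e'$.

(ii) $\sup e'>\sup e$. Then some even coordinate of $\xi$ has height $\ge\sup e$. This bounds $j(\xi,i)$, so $\xi$ blocks only boundedly many $i$.

(iii) $e'=e$. Then $\xi$ is a shadow, since $\zeta\notin B$. Its coordinates $j$ with $j_0\le j\le i$ have height $<e_i$, and its coordinate $i+1$ has height $\ge e_{i+1}$. So $i$ is not blocked.

(iv) $e'\ne e$ and $\sup e'=\sup e$. Suppose $e_k>e'_0$ and $[e_k,e_{k+m}]$ contains no term of $e'$. We show that $\xi$ blocks at most one $i\in[k,k+m)$ with $j(\xi,i)\geq j_0$. Let $i$ be such an ordinal, and let $j^*$ be least with $e'_{j^*}>e_{k+m}$. For $0<j<j^*$ we have $ht(\eta_{e'}(j))<e_k$, so $j(\xi,i)\ge j^*$. Every even coordinate of $\xi$ from $j^*$ on has height $>e_{k+m}\ge e_{i+1}$. So $[j^*,j(\xi,i)]$ contains no even ordinal, which means that $j(\xi,i)=j^*$. This determines $i$.

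Let $n$ be the length of $\bar\xi$, and apply sparseness with $m=2n+2$ to the ladders of case (iv). We get arbitrarily late intervals $[k,k+m)$ with $n+1$ odd members, of which at most $n$ are blocked. This proves Claim 1.

Choose an odd $i$ as in Claim 1, so large that no entry of $\bar\xi$ lies in $N_{e_{i+1}}-N_{e_i}$. Write $N=N_{e_i}$, $N^+=N_{e_{i+1}}$, $\nu=\eta\restriction(i+1)$ and $\bar\rho=\bar\rho_\nu$. By (1), $\eta\restriction i\in N$ and $\nu\in N^+$. Hence $\bar\rho\in N^+$.

*Claim 2. Let $\rho$ be an entry of $\bar\rho$ and $\xi$ an entry of $\bar\xi$. Then $\rho$ satisfies a condition with parameters in $N$ such that every sequence $\rho'\in N\cap I_B$ which satisfies it and has the same length as $\rho$ has $rel(\rho',\xi)=rel(\rho,\xi)$.*

All values of $rel$ belong to $N$. So if $\xi\in N$, we simply prescribe $rel(\rho',\xi)$.

Otherwise $\xi\notin N^+$, so $\xi$ is not an initial segment of $\rho$. Let $u=\rho\wedge\xi$ and let $j$ be its length. Then $j<\kappa$ and $\xi(j)$ exists. The coordinates of $\rho$, and so those of $u$, have height $<e_{i+1}$. As $\xi$ does not block $i$, the coordinates of $u$ in fact have height $<e_i$. Thus $u\in N$ by (1).

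If $ht(\xi(j))<e_i$, then $\xi\restriction(j+1)\in N$, and it is enough to prescribe $rel(\rho',\xi\restriction(j+1))$.

If not, then $ht(\xi(j))\ge e_{i+1}$, again because $\xi$ does not block $i$. We require that $u$ be an initial segment of $\rho'$. If $\rho=u$, this forces $\rho'=\rho$. Otherwise $\rho(j)$ and $\rho'(j)$ both have height $<e_{i+1}$, so both are smaller than $\xi(j)$. This proves Claim 2.

Now consider the following statement about an ordinal $\beta<\lambda$ and the node $\nu'=(\eta\restriction i)^\frown(\beta^*)$: we have $w_{\nu'}=w_\nu$, the tuple $\bar\rho_{\nu'}$ has the same length and the same values of $rel$ as $\bar\rho$, and its entries satisfy the corresponding conditions of Claim 2. The parameters of this statement are in $N$, and it holds for $\beta=e_i$. So it holds for some $\beta\in N$.

For this $\beta$ we have $\nu'\ne\nu$ and $\bar\rho_{\nu'}\in N$. By Claim 2, $\bar\xi^\frown\bar\rho_{\nu'}$ and $\bar\xi^\frown\bar\rho_\nu$ have the same atomic type. By Theorem 2.3(i),
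$$EM(I_B)\models\phi_i(g(a_\eta),g(a_\nu))\leftrightarrow\phi_i(g(a_\eta),g(a_{\nu'})).$$
Since $g$ is elementary, this contradicts Theorem 2.3(ii). $\square$

**4.8 Conclusion.** *Let $\lambda=\mu^+$, let $\kappa$ be regular, and assume $\mu^{<\kappa}=\mu$ and $\lambda^\kappa=\lambda$. Let $T$ be complete, $\kappa(T)>\kappa$, $T\subseteq T_1$ and $|T_1|<\lambda$. Assume one of the following:*

*(a) $\mu$ is regular and $\alpha=\mu\times\kappa$;*

*(b) $\kappa=cf(\mu)<\mu$ and $\alpha=\mu$;*

*(c) $\kappa<cf(\mu)<\mu$ and $\alpha<\mu$;*

*(d) $\lambda^{<\mu}=\lambda$, $\lambda\notin I[\lambda]$ and $\alpha<\lambda$.*

*Then there are $\mathcal A_\sigma\in PC(T_1,T)$, $\sigma<2^\lambda$, of power $\lambda$ such that for all $\sigma\ne\sigma'$ we have $\mathcal A_\sigma\equiv^\lambda_\alpha\mathcal A_{\sigma'}$, and $\mathcal A_\sigma$ is not elementarily embeddable into $\mathcal A_{\sigma'}$. In case (d) the models do not depend on $\alpha$.*

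**Proof.** Take $2^\lambda$ subsets of $\lambda$, none included in another, and apply Corollary 4.6 and Lemma 4.7. $\square$

## 5. On structure of the canonical example

In this chapter we drop the assumptions on cardinal arithmetic, and show that Conclusion 4.8 is sharp for $\kappa=\omega$.

**5.1 Definition.** (i) $T_c$ is the complete unsuperstable theory of equivalence relations $E_n$, $n<\omega$, where $E_0$ has one class and each $E_n$-class splits into infinitely many $E_{n+1}$-classes.

(ii) $T^*\supseteq T_c$ is the countable theory which says the following. The universe is a vector space over the two-element field, and $E_n$ is congruence modulo a subspace $H_n$. For each $n$, a function $G_n$ maps the universe into $H_n$ and is one-one modulo $H_{n+1}$. A further one-one function $G_\omega$ has all its values in every $H_n$.

Let $\mathcal A,\mathcal B\in PC(T^*,T_c)$ have power $\lambda$, and fix expansions of them to models of $T^*$. We call the $E_n$-classes *nodes* of level $n$. They form a tree in which the set $succ(a)$ of immediate successors of a node $a$ has power $\lambda$. A branch $(a_n)_{n<\omega}$ is *realized* if $\bigcap_na_n\neq\emptyset$, and the intersection then has power $\lambda$. So to prove $\mathcal A\cong\mathcal B$ it suffices to find an isomorphism of the trees under which realized branches correspond to realized branches. Translations are automorphisms of these models of $T_c$, and they are transitive on each level.

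Given a winning strategy of $\exists$, a *position* is an initial part $P$ of a play in which she follows it. We write $f_P$ for its partial isomorphism. We say that $P$ *links* a node $a$ of $\mathcal A$ to a node $b$ of $\mathcal B$ of the same level if $f_P$ sends an element of $a$ into $b$. The roots always count as linked. The links of $P$ form an isomorphism between downward closed subtrees.

**5.2 Remark.** If $P$ links $a_n$ to $b_n$ for all $n$, and a round is left after $P$, then the branch $(a_n)$ is realized iff $(b_n)$ is. Otherwise $\forall$ would win by playing a realization.

The next theorem is in essence [HS1, Theorem 4.4]. We give a direct proof of the form we need.

**5.3 Theorem.** *Assume $\lambda\in I[\lambda]$. Let $\ell=\mu\times\omega$ if $\mu$ is regular, and $\ell=\mu$ otherwise. If $\mathcal A\equiv^\lambda_{\ell+1}\mathcal B$, then $\mathcal A\cong\mathcal B$. If $\omega<cf(\mu)<\mu$, then $\mathcal A\equiv^\lambda_\mu\mathcal B$ suffices.*

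**Proof.** Let both models have universe $\lambda$, and let $(x_\gamma)_{\gamma<\lambda}$ witness $\lambda\in I[\lambda]$. Suppose a position $P$ of length $<\ell$ links $a$ to $b$. We first find a bijection from $succ(a)$ onto $succ(b)$ such that each of its pairs is linked by an extension of $P$ of length $<\ell$.

For $x\subseteq\lambda$ of order type $<\ell$, let $P^x$ be the extension of $P$ in which $\forall$ goes through the ordinals $\gamma\in x$ in increasing order, playing the set $\gamma$ first in $\mathcal A$ and then in $\mathcal B$. Its length is $<\ell$. Let $C$ be a cub set of approachable $\delta$ such that $f_{P^{x_\gamma}}\subseteq\delta\times\delta$ whenever $\gamma<\delta$ and $P^{x_\gamma}$ is defined. If $x$ witnesses that $\delta\in C$ is approachable, put $P_\delta=P^x$. Then $f_{P_\delta}$ is a permutation of $\delta$. Put also $P_0=P$.

We define an increasing continuous sequence $(\delta_\iota)_{\iota<\lambda}$ in $C\cup\{0\}$, starting from $\delta_0=0$. Continue $P_{\delta_\iota}$ for $\omega$ rounds, in which $\forall$ plays members of $C$, alternately in the two models, each above $\delta_\iota$ and all ordinals used so far. The resulting position has length $<\ell$. Its map is a permutation of some $\delta_{\iota+1}\in C$ and sends $\delta_\iota$ onto itself. So it links bijectively those members of $succ(a)$ and of $succ(b)$ whose least elements lie in $[\delta_\iota,\delta_{\iota+1})$. The union of these bijections is as wanted.

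Repeating this level by level, we get a tree isomorphism. Along each branch we also get an increasing sequence of positions linking its nodes to their images. Their union has length $\le\ell$, and length $<\mu$ if $\omega<cf(\mu)<\mu$. Now apply Remark 5.2. $\square$

Below the continuum a much shorter game is enough. The last step of the following proof resembles the method of [KR] for extending homeomorphisms.

**5.4 Theorem.** *If $\lambda<2^\omega$ and $\mathcal A\equiv^\lambda_{\omega+1}\mathcal B$, then $\mathcal A\cong\mathcal B$.*

**Proof.** Here $P$ ranges over positions of finite length. We say that $P$ *decides* a node $a$ of $\mathcal A$ if all finite extensions of $P$ which link $a$ link it to the same node $d_P(a)$. Let $Y_P$ be the set of nodes of $\mathcal A$ decided by $P$, and define $Y'_P$ in $\mathcal B$ symmetrically. Any finite position can be extended so as to link any given node. It follows that these sets are closed downwards, and that $d_P$ is an isomorphism from $Y_P$ onto $Y'_P$. We need three facts.

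(1) *A branch included in $Y_P$ is realized iff its image under $d_P$ is.*

Indeed, $\forall$ can link its nodes one after another, and then Remark 5.2 applies.

(2) *If $a\in Y_P$, then $succ(a)-Y_P$ and $succ(d_P(a))-Y'_P$ have the same power.*

A finite extension of $P$ can link a member of either set only to a member of the other. If one set were smaller, it would have power $<\lambda$. Then $\forall$ could link all of it in one round, and win by playing an element of an unlinked member of the other set.

(3) *There are finite lists $\mathcal P(a)$ of positions, each end-extending the list of the predecessor of $a$, such that every realized branch $(a_n)$ of $\mathcal A$ is included in $Y_P$ for some $P$ occurring in some $\mathcal P(a_n)$. The same holds for $\mathcal B$.*

The list of the root consists of the empty position. For $a'\in succ(a)$, obtain $\mathcal P(a')$ from $\mathcal P(a)$ as follows: for each $P$ in $\mathcal P(a)$ which does not decide $a'$, append two finite extensions of $P$ which link $a'$ to different nodes.

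Suppose a realized branch $(a_n)$ is a counterexample. Then each $P$ in its lists fails to decide $a_n$ for all large $n$. So for all large $n$, these lists contain two proper extensions of $P$ which link $a_n$ to different nodes. Iterating, we get $2^\omega$ positions of length $\omega$ which link $(a_n)$ to pairwise different branches of $\mathcal B$. By Remark 5.2 all these branches are realized. This contradicts $\lambda<2^\omega$, and (3) is proved.

We build a tree isomorphism $\pi$ in $\omega$ stages. The pair of roots is the only *pair of stage* $0$. Let $(a,b)$ be a pair of stage $k$, so that $\pi(a)=b$ and nothing above these nodes has been treated.

Suppose $k$ is even. Let $P$ be the first position in $\mathcal P(a)$ which decides $a$, and let $Y$ be the part of $Y_P$ from $a$ upwards. On $Y$ let $\pi$ be $d_P$ followed by a translation of $\mathcal B$ which takes $d_P(a)$ to $b$. If there is no such $P$, let $Y=\{a\}$. For each $a'\in Y$, extend $\pi$ by a bijection from $succ(a')-Y$ onto $succ(\pi(a'))-\pi(Y)$. Such a bijection exists by (2) or, if there was no $P$, because both sets have power $\lambda$. The pairs of these bijections are pairs of stage $k+1$. For odd $k$ we do the same with the two models interchanged.

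Pairs of stage $k$ have level $\ge k$, so $\pi$ is an isomorphism of the whole trees. If a branch passes through only finitely many of the pairs, then by (1) it is realized iff its image is.

Suppose a branch $(a_n)$ passes through infinitely many of the pairs, and is realized. Take $P$ as in (3). At every sufficiently late even stage, some position $P'$ is chosen, and it comes no later than $P$ in the lists. The branch has left $Y_{P'}$ by the next stage, so $P'$ is never chosen on it again. This is impossible, since only finitely many positions precede $P$. So the branch is not realized. The odd stages show in the same way that its image is not realized. $\square$

Next we show that the bound on $|T_1|$ is needed.

**5.5 Theorem.** *Assume $\lambda^\omega=\lambda$. There is $T_1\supseteq T_c$ of power $\lambda$ such that any two $\equiv^\lambda_{\omega+1}$-equivalent members of $PC(T_1,T_c)$ of power $\lambda$ are isomorphic.*

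**Proof.** Let $V=\prod_{n\le\omega}V_n$, where each $V_n$ is a vector space of power $\lambda$ over the two-element field. Let $H_n$ consist of the elements whose first $n$ coordinates vanish. As $|V|=\lambda$, this expands to a model of $T^*$. Let $T_1$ be $T^*$ together with the diagram of this model. Let $\mathcal A\equiv^\lambda_{\omega+1}\mathcal B$ be members of $PC(T_1,T_c)$ of power $\lambda$. We regard $V$ as a subspace of both.

We define a tree isomorphism $\pi$ by levels. To each node $a$ of level $n$ we attach vectors $u,v\in\bigoplus_{k<n}V_k$ and a finite position $P$ which links $a+u$ to $\pi(a)+v$.

Call $a'\in succ(a)$ and $b'\in succ(\pi(a))$ *adjacent* if, for some $u',v'\in V_n$, a finite extension of $P$ links $a'+u+u'$ to $b'+v+v'$. Every node on either side has a neighbour, and its neighbours are closed under translation by $V_n$. So it has $\lambda$ neighbours. A back-and-forth construction of length $\lambda$ now gives a bijection consisting of adjacent pairs. We extend $\pi$ by this bijection, and attach $u+u'$, $v+v'$ and the witnessing position to $a'$.

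Along a branch $(a_n)$ the attached vectors converge coordinatewise to some $u,v\in V$. The union of the attached positions has length $\le\omega$, and it links $a_n+u$ to $\pi(a_n)+v$ for all $n$. By Remark 5.2 and translation, $(a_n)$ is realized iff $(\pi(a_n))$ is. $\square$

**5.6 Conclusion.** *Let $\lambda=\mu^+$, and let $\alpha(\lambda)$ be the least $\alpha$ such that $\equiv^\lambda_\alpha$ implies isomorphism among the members of $PC(T^*,T_c)$ of power $\lambda$.*

*(i) If $\lambda<2^\omega$, then $\alpha(\lambda)\le\omega+1$.*

*(ii) If $\lambda^\omega=\lambda$ and $\lambda\in I[\lambda]$, then*
$$\alpha(\lambda)=\begin{cases}\mu\times\omega+1&\text{if $\mu$ is regular,}\\ \mu+1&\text{if }\omega=cf(\mu)<\mu,\\ \mu&\text{if }\omega<cf(\mu)<\mu.\end{cases}$$

*(iii) If $\lambda^{<\mu}=\lambda$ and $\lambda\notin I[\lambda]$, then $\alpha(\lambda)=\lambda$.*

*Under GCH this determines $\alpha(\lambda)$ for every successor cardinal $\lambda$.*

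**Proof.** Part (i) is Theorem 5.4. The lower bounds in (ii) and (iii) come from Conclusion 4.8 with $\kappa=\omega$. In (iii) we have $\mu>\omega$, because $\omega_1\in I[\omega_1]$, and so $\lambda^\omega=\lambda$. The upper bounds in (ii) come from Theorem 5.3. Finally, $\alpha(\lambda)\le\lambda$ always holds, since in $\lambda$ rounds $\forall$ can exhaust both models. $\square$

Theorem 1.1 follows. If $2^\omega\le\aleph_{n+1}$, then $\aleph_{n+1}^\omega=\aleph_{n+1}$ by Hausdorff's formula, and Conclusion 4.8(a) applies. Otherwise the pair $T_c\subseteq T^*$ is a counterexample, by Theorem 5.4.
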